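\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\begin{document}
\title{Optimal optomechanical photon blockade with cross-Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon blockade tests whether radiation pressure is nonlinear at the level of single quanta, and a cross-Kerr interaction is known to assist it at some parameters. Here we determine exactly how far this assistance can go. We derive a lower bound on $g^{(2)}(0)$ for a coherently driven cavity mode whose frequency is coupled to an arbitrary mechanical system, valid at any driving strength and mechanical temperature. For the cross-Kerr optomechanical model at weak driving and zero temperature, it reads $g^{(2)}(0)\geq(1+4g_0^2/\kappa^2)^{-2}$, where $g_0$ is the single-photon coupling and $\kappa$ is the cavity decay rate. We prove that driving the first phonon sideband approaches this value arbitrarily closely, for every $g_0/\kappa$. Without the cross-Kerr term, a high-$Q$ resonator obeys $g^{(2)}(0)\geq(1+5g_0^2/\kappa^2)^{-1}$. The optimal scaling in $\kappa/g_0$ thus changes from quadratic to quartic. For a cross-Kerr strength of only $g_0/4$, the same driving gives $g^{(2)}(0)\lesssim9\kappa^2/g_0^2$ at large mechanical frequency $\omega_M$, which removes the usual requirement $g_0^2\gg\kappa\omega_M$. We also treat thermal phonons and photon numbers of order one.
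\end{abstract}
\maketitle

\section{Introduction}

In cavity optomechanics, mechanical motion modulates the frequency of a cavity mode~\cite{RMP}. One photon can then detune the cavity for the next, which leads to photon blockade~\cite{Imamoglu,Rabl,Nunnenkamp}. The quality of the blockade is measured by the equal-time correlation function $g^{(2)}(0)$, and the scarce resource is the ratio of the single-photon coupling $g_0$ to the cavity decay rate $\kappa$. Rabl~\cite{Rabl} showed that a large ratio is not enough. The induced Kerr shift $g_0^2/\omega_M$, where $\omega_M$ is the mechanical frequency, must also exceed $\kappa$. His optimum lies near $g_0=\omega_M/2$ and is $g^{(2)}(0)\approx1.25\kappa^2/g_0^2$ in our convention for $\kappa$.

Josephson circuits designed to enlarge $g_0$ also produce a photon-phonon cross-Kerr interaction~\cite{Heikkila}. Zou, Fan, Huang, and Liao~\cite{Zou} found that this interaction can either improve or degrade the blockade. They obtained the one- and two-photon probabilities as sums over phonon sidebands, identified dips of $g^{(2)}(0)$ at these sidebands, and derived a closed form for the zero-phonon line. Solki, Motazedifard, and Naderi~\cite{Solki} obtained further enhancement from a higher-order cross-Kerr term. In the closed forms of both papers, a weak cross-Kerr term only renormalizes the shift $g_0^2/\omega_M$.

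Other proposals amplify the coupling with additional pumps~\cite{Lu2015,Lemonde,Liao}, narrow the cavity line~\cite{Du}, or use a second optical mode~\cite{Stannigel,Komar,Savona}. In particular, Liu and Xu~\cite{LiuXu} obtained a quartic scaling of $g^{(2)}(0)$ by interfering the outputs of two cavities. These studies evaluate particular schemes. To our knowledge they leave open a basic question: at a given $g_0/\kappa$, what is the strongest blockade of a single optomechanical cavity mode, and how much of it requires the cross-Kerr interaction?

In this paper we answer this question for the model of Ref.~\cite{Zou}. At weak driving and zero temperature we prove that
\begin{equation}
\inf g^{(2)}(0)=\left(1+\frac{4g_0^2}{\kappa^2}\right)^{-2},\label{main}
\end{equation}
where the infimum runs over all parameters other than $g_0$ and $\kappa$. The lower bound also covers higher-order cross-Kerr terms. We further prove that the standard model is restricted to quadratic scaling. Finally, we show that a weak cross-Kerr interaction already gives strong blockade when $g_0^2/\omega_M\ll\kappa$, provided that the drive is moved to the first phonon sideband.

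Section~\ref{model} defines the model, and Sec.~\ref{limits} derives the lower bounds. Section~\ref{sideband} solves the sideband-driven system and proves Eq.~(\ref{main}). Section~\ref{disc} discusses implementations and concludes. Technical estimates are collected in three appendices.

\section{Model and Hamiltonian}\label{model}

A cavity mode $a$ is driven with amplitude $\Omega>0$ and detuning $\Delta=\omega_c-\omega_d$, and is coupled to a mechanical mode $b$. In the frame of the drive ($\hbar=1$),
\begin{equation}
H=(\Delta+V)a^\dagger a+H_b+\Omega(a+a^\dagger),\label{H}
\end{equation}
with
\begin{equation}
H_b=\omega_MN,\qquad V=-g_0(b+b^\dagger)-\chi N,\qquad N=b^\dagger b.\label{V}
\end{equation}
Here $g_0>0$, and $\chi$ is the cross-Kerr strength, called $g_{\rm cK}$ in Ref.~\cite{Zou}. As in that work, the state obeys
\begin{equation}
\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\gamma(\bar n+1)\mathcal D[b]\rho+\gamma\bar n\mathcal D[b^\dagger]\rho,\label{ME}
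\end{equation}
where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$. All averages refer to a steady state with finite moments. We study
\begin{equation}
g^{(2)}(0)=\frac{\langle a^{\dagger2}a^2\rangle}{\langle a^\dagger a\rangle^2},\qquad
T=\frac{\kappa^2\langle a^\dagger a\rangle}{4\Omega^2}.
\end{equation}
The quantity $T$ is the transmission relative to a resonant linear cavity. We abbreviate
\begin{equation}
k=\frac\kappa2,\qquad x=\frac{4g_0^2}{\kappa^2},\qquad \omega_m=\omega_M-m\chi\quad(m=1,2),
\end{equation}
and assume $\omega_1\omega_2\neq0$ whenever these frequencies are used.

In the undriven $m$-photon sector, the energy per photon is
\begin{equation}
K_m=\Delta+V+H_b/m.
\end{equation}
Its eigenvectors are $D(mg_0/\omega_m)|n\rangle$, where $D(y)=e^{y(b^\dagger-b)}$, and its eigenvalues are $\Delta+n\omega_m/m-mg_0^2/\omega_m$~\cite{Zou}. Define the mechanical vectors
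\begin{equation}
\phi_1=(K_1-ik)^{-1}|0\rangle,\qquad \phi_2=(K_2-ik)^{-1}\phi_1.\label{phi}
\end{equation}
For $\bar n=0$, taking first $\Omega\to0$ and then $\gamma\to0$ gives
\begin{equation}
g^{(2)}(0)=\frac{\|\phi_2\|^2}{\|\phi_1\|^4},\qquad T=k^2\|\phi_1\|^2.\label{weak}
\end{equation}
These are the sideband sums of Ref.~\cite{Zou} in operator form. Appendix~\ref{appA} derives them from Eq.~(\ref{ME}).

Our benchmark is the zero-phonon line (ZPL), $\Delta=g_0^2/\omega_1$. For small mechanical displacements, Ref.~\cite{Zou} gives
\begin{equation}
g^{(2)}_{\rm ZPL}(0)\approx\frac{\kappa^2}{\kappa^2+4U^2},\qquad
U=\frac{2g_0^2}{\omega_2}-\frac{g_0^2}{\omega_1}=\frac{g_0^2\omega_M}{\omega_1\omega_2}.\label{ZPL}
\end{equation}

\section{Limits on the photon blockade effect}\label{limits}

\subsection{Universal bound at arbitrary driving}

We first let $H_b$ and $V$ in Eq.~(\ref{H}) be arbitrary Hermitian operators of the mechanical system, and we allow any dissipator that acts on that system alone. Neither $H_b$ nor this dissipator enters the equations of motion of cavity operators. Put $Z=(\Delta+V)/k$, $f=\Omega/k$, and $\bar a=\langle a\rangle$. Stationarity of $\langle a\rangle$, $\langle a^\dagger a\rangle$, and $\langle a^2\rangle$ gives the exact relations
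\begin{subequations}
\begin{align}
\langle(Z-i)a\rangle&=-f,\label{m1}\\
\langle a^\dagger a\rangle&=-f\,{\rm Im}\,\bar a,\label{m2}\\
\langle(Z-i)a^2\rangle&=-f\bar a.\label{m3}
\end{align}
\end{subequations}
The first relation excludes an empty cavity, and the second then gives $\bar a\neq0$. We introduce
\begin{equation}
z=\langle Z\rangle,\qquad A=1+\frac{4\,{\rm Var}V}{\kappa^2},\qquad B=\frac{\langle a^\dagger a\rangle}{|\bar a|^2}\geq1.
\end{equation}
By Eq.~(\ref{m2}), $-f/\bar a=d-iB$ for some real $d$. It follows that
\begin{equation}
\frac1T=B+\frac{d^2}{B}\geq B.\label{TB}
\end{equation}

Equation~(\ref{m1}) now fixes the covariance of the cavity frequency and the field,
\begin{equation}
\langle(Z-z)(a-\bar a)\rangle=\bar a\,[d-z-i(B-1)].
\end{equation}
By the Cauchy-Schwarz inequality, the squared modulus of the left side is at most $(A-1)(B-1)|\bar a|^2$. Hence
\begin{equation}
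(z-d)^2\leq(B-1)(A-B),\label{disk}
\end{equation}
which also implies $B\leq A$. We write $|z|\leq\sqrt{A-B}\sqrt{B-1}+\sqrt B\,(|d|/\sqrt B)$ and apply the Cauchy-Schwarz inequality to these two terms. With Eq.~(\ref{TB}), this gives
\begin{equation}
z^2\leq A\left(B-1+\frac{d^2}{B}\right)=\frac AT-A.
\end{equation}
Thus $\langle Z^2+1\rangle=z^2+A\leq A/T$. Finally, Eq.~(\ref{m3}) yields
\begin{equation}
f^2|\bar a|^2\leq\langle Z^2+1\rangle\langle a^{\dagger2}a^2\rangle\leq\frac AT\langle a^{\dagger2}a^2\rangle.
\end{equation}
Since $Tf^2=\langle a^\dagger a\rangle$, this says $g^{(2)}(0)\geq1/(AB)$. Using $B\leq A$ and $B\leq1/T$, we arrive at
\begin{equation}
g^{(2)}(0)\geq\max\left\{\frac{1}{(1+4\,{\rm Var}V/\kappa^2)^2},\ \frac{T}{1+4\,{\rm Var}V/\kappa^2}\right\}.\label{universal}
\end{equation}

No truncation or weak-driving expansion has been made. Equation~(\ref{universal}) covers any number of mechanical modes, including anharmonic, squeezed, and thermal ones. It shows that antibunching is limited by the steady-state fluctuations of the cavity frequency. It also shows that suppression far below $1/A$ requires low transmission.

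For the model~(\ref{V}) with $\bar n=0$ and any $\gamma>0$, we have ${\rm Var}V\to g_0^2$ as $\Omega\to0$ (Appendix~\ref{appA}). The same holds if $\chi N$ is replaced by a polynomial in $N$, as in Ref.~\cite{Solki}. In all these models, weak driving therefore gives
\begin{equation}
g^{(2)}(0)\geq\max\left\{\frac1{(1+x)^2},\ \frac T{1+x}\right\}.\label{floor}
\end{equation}

\subsection{Bound for a weak or vanishing cross-Kerr interaction}

We next show that the quartic scaling allowed by Eq.~(\ref{floor}) is out of reach unless one photon strongly softens the mechanical mode. We use Eq.~(\ref{weak}) at an arbitrary detuning.

For $\lambda\geq k$, let $R_j=(K_1+j\omega_1-i\lambda)^{-1}$ and take the test vector $u=R_0|0\rangle$. For real $y$,
\begin{equation}
{\rm Re}\,\frac1{(y+i\lambda)(y-ik)}=\frac{y^2+k\lambda}{(y^2+\lambda^2)(y^2+k^2)}\geq\frac k\lambda\,\frac1{y^2+k^2}.
\end{equation}
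The spectral decomposition of $K_1$ then gives ${\rm Re}\langle u|\phi_1\rangle\geq(k/\lambda)\|\phi_1\|^2$. On the other hand,
\begin{equation}
|\langle u|\phi_1\rangle|=|\langle(K_2+ik)u|\phi_2\rangle|\leq\|(K_2-i\lambda)u\|\,\|\phi_2\|.
\end{equation}
Because $K_2=K_1-\omega_MN/2$, we have $(K_2-i\lambda)u=|0\rangle-\omega_MNu/2$. The two terms are orthogonal, so
\begin{equation}
g^{(2)}(0)\geq\frac{k^2}{\lambda^2}\left(1+\frac{\omega_M^2}4\|Nu\|^2\right)^{-1}.\label{test}
\end{equation}

To estimate $\|Nu\|^2=\|bu\|^2+\|b^2u\|^2$, we apply $b$ once and twice to $(K_1-i\lambda)u=|0\rangle$. The commutator $[b,K_1]=\omega_1b-g_0$ and the resolvent identity give
\begin{subequations}
\begin{align}
bu&=g_0R_1R_0|0\rangle=\frac{g_0}{\omega_1}(R_0-R_1)|0\rangle,\\
b^2u&=2g_0^2R_2R_1R_0|0\rangle=\frac{g_0^2}{\omega_1}R_1(R_0-R_2)|0\rangle.
\end{align}
\end{subequations}
All $R_j$ are functions of $K_1$, and the values $1/(y-i\lambda)$ lie on a circle of diameter $1/\lambda$ through the origin. Hence $\|R_j\|\leq1/\lambda$ and $\|R_i-R_j\|\leq1/\lambda$. With $r=|\omega_M/\omega_1|$, Eq.~(\ref{test}) becomes
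\begin{equation}
g^{(2)}(0)\geq\frac{k^2}{\lambda^2+r^2g_0^2/4+r^2g_0^4/(4\lambda^2)}.
\end{equation}
We choose $\lambda^2=k^2+rg_0^2/2$, for which the last term in the denominator is at most $rg_0^2/2$. The result is
\begin{equation}
g^{(2)}(0)\geq\frac1{1+(r+r^2/4)\,x}.\label{rbound}
\end{equation}
The standard optomechanical model has $r=1$. For every $\omega_M$ and $\Delta$, it therefore obeys
\begin{equation}
g^{(2)}(0)\big|_{\chi=0}\geq\frac1{1+5g_0^2/\kappa^2}.\label{standard}
\end{equation}
This proves that the optimum found in Ref.~\cite{Rabl} has the best scaling available at $\chi=0$. The right side of Eq.~(\ref{standard}) exceeds $(1+x)^{-2}$ for every $x>0$.

\section{Photon blockade on the first phonon sideband}\label{sideband}

We now tune the drive so that the first photon is created together with one phonon,
\begin{equation}
\Delta=\frac{g_0^2}{\omega_1}-\omega_1.\label{detuning}
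\end{equation}

\subsection{Analytical solution}

At this detuning the eigenvalues of $K_1$ are $(l-1)\omega_1$. Those of $K_2$ are $E_n=n\omega_2/2-\omega_1-U$, and in particular
\begin{equation}
E_0=-\omega_1-U,\qquad E_1=-\frac{\omega_M}2-U,\qquad E_2=-\chi-U.\label{En}
\end{equation}
The cross-Kerr interaction thus detunes the second photon-phonon pair directly, with no factor of $g_0/\omega_M$.

Let $q=k/\omega_1$, $\xi=g_0/\omega_1$, and $\zeta=2g_0/\omega_2-\xi=U/g_0$. Expanding $|0\rangle$ in the eigenbasis of $K_1$ gives
\begin{equation}
\phi_1=-\frac{e^{-\xi^2/2}}{\omega_1}D(\xi)w,\qquad
w=\sum_{l=0}^\infty\frac{(-\xi)^l}{\sqrt{l!}\,(1-l+iq)}|l\rangle.\label{w}
\end{equation}
With $v_n=\langle n|D(-\zeta)|w\rangle$, Eq.~(\ref{weak}) becomes
\begin{equation}
g^{(2)}(0)=\frac{e^{\xi^2}}{\|w\|^4}\sum_{n=0}^\infty\frac{\omega_1^2|v_n|^2}{E_n^2+k^2},\qquad T=q^2e^{-\xi^2}\|w\|^2.\label{sum}
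\end{equation}

We evaluate this sum in two windows,
\begin{equation}
\text{(I)}\quad0\leq\chi\leq\frac{\omega_M}8,\qquad\qquad\text{(II)}\quad\frac{3\omega_M}4\leq\chi<\omega_M,
\end{equation}
under the condition $\epsilon\equiv\max(g_0,k)/\omega_1\leq1/10$. Appendix~\ref{appB} evaluates the terms $n=0,1,2$ and bounds the rest. The result is
\begin{equation}
g^{(2)}(0)=\frac{1+O(\epsilon^2)}{(1+x)^2}\left[1+\frac{4U^2}{\kappa^2}+4x\frac{\omega_1^2}{\omega_M^2}+\frac{2x^2(\omega_M/\omega_2)^2}{1+4(\chi+U)^2/\kappa^2}\right],\label{closed}
\end{equation}
together with
\begin{equation}
T=\frac{k^2+g_0^2}{\omega_1^2}\,[1+O(\epsilon^2)].\label{Tclosed}
\end{equation}
The constants in $O(\epsilon^2)$ are absolute. In particular, they do not depend on $x$, $U/\kappa$, or $\omega_M/\omega_1$.

\subsection{Optimal photon blockade}

In window (II), fix $g_0$, $\kappa$, and $\omega_1$, and let $\omega_M\to\infty$ with $\chi=\omega_M-\omega_1$. The last two terms in the bracket of Eq.~(\ref{closed}) vanish, and $U\to-g_0^2/\omega_1$. We are left with
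\begin{equation}
g^{(2)}(0)=\frac{1+O(\epsilon^2)}{(1+x)^2}\left(1+\frac{4g_0^4}{\kappa^2\omega_1^2}\right).\label{opt}
\end{equation}
This tends to $(1+x)^{-2}$ as $\omega_1\to\infty$. Since Eq.~(\ref{weak}) is the limit $\gamma\to0$, finite values of $\omega_M$ and $\chi$ with $\gamma>0$ come arbitrarily close to that value. Together with Eq.~(\ref{floor}), this proves that at $\bar n=0$, for every $g_0$ and $\kappa$,
\begin{equation}
\inf_{\omega_M,\chi,\Delta,\gamma}\ \lim_{\Omega\to0}g^{(2)}(0)=\left(1+\frac{4g_0^2}{\kappa^2}\right)^{-2}.\label{final}
\end{equation}

The mechanism is as follows. Far from the bare cavity resonance, the drive produces a small coherent field. The sideband resonance multiplies its one-photon probability by $1+x$. When $\chi\approx\omega_M$, the mechanical mode is soft only in the one-photon sector, because $|\omega_2|\approx\omega_M\gg\omega_1$. The two-photon probability therefore keeps its coherent-state value.

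For $g_0\gg\kappa$, the optimum is $(\kappa/2g_0)^4$, whereas Eq.~(\ref{standard}) allows only a quadratic decrease. At $g_0=10\kappa$, for example, the optimum is $6.2\times10^{-6}$, and the standard model cannot go below $1/501$. At $g_0=\kappa$, these values are $0.04$ and $1/6$. In the latter case, $\omega_M=200\kappa$ and $\chi=190\kappa$ already give $0.044$ to leading order in Eq.~(\ref{closed}). Equation~(\ref{final}) also shows that $g^{(2)}(0)<1/2$ is achievable exactly when $g_0/\kappa>\frac12(\sqrt2-1)^{1/2}\approx0.32$.

The same family is nearly optimal at a prescribed small transmission. Equations~(\ref{Tclosed}) and~(\ref{opt}) give
\begin{equation}
g^{(2)}(0)\leq\left[\frac1{(1+x)^2}+\frac T{1+x}\right][1+O(T)].
\end{equation}
This is within a factor $2+O(T)$ of Eq.~(\ref{floor}). It meets that bound asymptotically whenever either term dominates.

\subsection{Photon blockade with a weak cross-Kerr interaction}

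In window (I) we have $U>0$ and $4U^2/\kappa^2=x\zeta^2\leq4\epsilon^2x$. Using $(1+4x)/(1+x)^2\leq4/x$ in Eq.~(\ref{closed}), we obtain
\begin{equation}
g^{(2)}(0)\leq\left(\frac{\kappa^2}{g_0^2}+\frac{\kappa^2}{2\chi^2}\right)\left[1+O\!\left(\epsilon^2+\frac\chi{\omega_M}\right)\right].\label{weakchi}
\end{equation}
The leading term is independent of the mechanical frequency. For the ratio $\chi=g_0/4$ used in Ref.~\cite{Zou}, it equals $9\kappa^2/g_0^2$. This scaling cannot be improved in window (I), where Eq.~(\ref{rbound}) gives $g^{(2)}(0)\geq(1+6g_0^2/\kappa^2)^{-1}$ at every detuning.

We can compare Eq.~(\ref{weakchi}) with Eq.~(\ref{ZPL}) for the same device, with $\chi=g_0/4\ll\omega_M$. If $g_0^2\gg\kappa\omega_M$, moving the drive to the sideband lowers $g^{(2)}(0)$ by a factor of about $(\omega_M/6g_0)^2$. If $g_0^2\ll\kappa\omega_M$, the ZPL shows almost no antibunching, while the sideband still gives strong blockade for $g_0\gg\kappa$. As an example, take $g_0=30\kappa$, $\chi=7.5\kappa$, and $\omega_M=3000\kappa$. Equation~(\ref{ZPL}) gives $0.73$, and the leading term of Eq.~(\ref{closed}) gives $0.0094$.

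The cross-Kerr term is essential for this gain. For $\chi=0$ and $\omega_M\to\infty$, Eq.~(\ref{closed}) tends to $(1+4x+2x^2)/(1+x)^2>1$.

\subsection{Effect of thermal phonons and finite driving}\label{finite}

A small $T$ does not force a small photon number, because the drive can be increased. To show this for $0<\chi\ll\omega_M$, we use the usual sideband rotating-wave approximation (RWA), which keeps the leading order as $\omega_M\to\infty$. Only this subsection and Appendix~\ref{appC} rely on it.

We remove the drive by writing $a=e^{i\theta}(\alpha+c)$, where $\alpha=\Omega/|\Delta-ik|$ and $\theta$ is a constant phase. At fixed $\alpha$, we choose $\Delta=-\omega_M+\chi(1+\alpha^2)$ and keep the terms that commute with $N-c^\dagger c$. Up to a multiple of this operator, the Hamiltonian is
\begin{equation}
H'=-\chi c^\dagger c\,(N-1)-G(cb+c^\dagger b^\dagger),\qquad G=g_0\alpha.\label{RWA}
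\end{equation}
The transition $|m,n\rangle\to|m+1,n+1\rangle$ is detuned by $\chi(m+n)$, so only the first pair is resonant. Let $S_j=\langle c^{\dagger j}c^j\rangle$ in the steady state invariant under the phase rotations generated by $N-c^\dagger c$. The full cavity field then has $\langle a^\dagger a\rangle=\alpha^2+S_1$ and
\begin{equation}
g^{(2)}(0)=\frac{\alpha^4+4\alpha^2S_1+S_2}{(\alpha^2+S_1)^2}\leq\frac{4\alpha^2}{S_1}+\frac{S_2}{S_1^2}.\label{gS}
\end{equation}

Consider first weak driving and $\gamma\to0$ at a thermal occupation $\bar n$. Starting from $|0,n\rangle$, the stationary amplitudes of $|1,n+1\rangle$ and $|2,n+2\rangle$ are
\begin{equation}
C_1=-\frac{G\sqrt{n+1}}{\chi n+ik},\qquad C_2=-\frac{G\sqrt{2(n+2)}}{2[\chi(n+1)+ik]}\,C_1.
\end{equation}
For every $n$ they satisfy $2|C_2|^2\leq2G^2|C_1|^2/\chi^2$, so the thermal average obeys $S_2\leq2G^2S_1/\chi^2$. The $n=0$ term alone gives $S_1\geq G^2/[k^2(\bar n+1)]$. Hence
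\begin{equation}
g^{(2)}(0)\leq(\bar n+1)\left(\frac{\kappa^2}{g_0^2}+\frac{\kappa^2}{2\chi^2}\right).
\end{equation}
Thermal phonons weaken the bound~(\ref{weakchi}) only by the factor $\bar n+1$.

Now let $\bar n=0$, with arbitrary $G$ and $\gamma>0$. Appendix~\ref{appC} shows that
\begin{equation}
S_2\leq\left[\frac{4G\max(G,\kappa,\gamma)}{\chi\min(\kappa,\gamma)}\right]^2,\qquad
S_1=\frac\gamma{\kappa+\gamma}\,\frac{4G^2}{4G^2+\kappa\gamma}+O(\chi^{-1}),\label{bright}
\end{equation}
where the remainder is taken at fixed $G$, $\kappa$, and $\gamma$. For $G=\gamma=\kappa$, we find $S_1=2/5+O(\kappa/\chi)$ and
\begin{equation}
g^{(2)}(0)\leq\left(\frac{10\kappa^2}{g_0^2}+\frac{100\kappa^2}{\chi^2}\right)[1+O(\kappa/\chi)].
\end{equation}
The quadratic suppression therefore persists at a photon number of order one. Mechanical damping is useful here, since it removes the phonon left by each emission. If $\gamma\gg\kappa$ and $G^2\gg\kappa\gamma$, the cavity approaches a one-photon state for sufficiently large $g_0$ and $\chi$.

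Related ideas include pair blockade in a parametric oscillator~\cite{Ren}, Fock-state stabilization through a resolved cross-Kerr shift and a lossy second mode~\cite{Holland}, and bright blockade from three-body interactions~\cite{Zhao}. In the present scheme the pair term comes from radiation pressure, and one drive tone suffices.

\section{Discussions and conclusion}\label{disc}

The two windows place different demands on an experiment. Window (I) uses the circuit of Refs.~\cite{Heikkila,Zou} and changes only the drive. It needs $g_0,\chi\gg\kappa$, but $g_0/\omega_M$ may be arbitrarily small, whereas the examples of Ref.~\cite{Zou} have $g_0/\omega_M\approx0.5$ or more. Because each resonant photon leaves a phonon, the weak-driving formulas require $\kappa\langle a^\dagger a\rangle\ll\gamma$. The bright regime requires $\gamma\gtrsim\kappa$, and hence an engineered mechanical damping.

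In window (II), $\omega_2$ is negative, so the Hamiltonian should be read as a rotating-frame model. Two cross-Kerr-coupled modes, one of them driven to an amplitude $\beta$, realize Eqs.~(\ref{H})--(\ref{ME}) in a displaced frame~\cite{Liao}. There $\omega_M$ is a tunable detuning and $g_0=|\chi\beta|$, so this setup could test Eq.~(\ref{final}). For $g_0\gtrsim\kappa$, our construction approaches the optimum when $\omega_1\gg g_0^2/\kappa$ and $\chi\approx\omega_M\gg g_0\omega_1/\kappa$. It thus trades a large cross-Kerr strength and a low transmission for the best use of $g_0$.

The lower bounds concern the steady state of one linearly damped cavity mode under a coherent monochromatic drive. They do not restrict pulsed or parametric optical driving, filtered outputs, or the multimode schemes of Refs.~\cite{Stannigel,Komar,Savona,LiuXu}. We have not addressed the cat-state generation also studied in Ref.~\cite{Zou}.

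In conclusion, we have found the exact weak-driving, zero-temperature optimum of photon blockade in the cross-Kerr optomechanical model. It scales as $(\kappa/g_0)^4$, which the standard model cannot reach and which no higher-order cross-Kerr term can surpass. With sideband driving, even a weak cross-Kerr interaction replaces the condition $g_0^2\gg\kappa\omega_M$ by $g_0,\chi\gg\kappa$.

\appendix

\section{Derivation of the weak-driving limit}\label{appA}

Let $\bar n=0$, $\gamma>0$, $n_a=a^\dagger a$, and $M_m=\langle a^{\dagger m}a^m\rangle$. Stationarity of $M_m$ gives
\begin{equation}
kM_m=-\Omega\,{\rm Im}\langle a^{\dagger(m-1)}a^m\rangle\leq\Omega\sqrt{M_{m-1}M_m},
\end{equation}
so $M_m\leq(\Omega/k)^{2m}$. All positive moments of $n_a$ therefore vanish as $\Omega\to0$. Similarly, stationarity of $\langle b^{\dagger j}b^j\rangle$ gives $\gamma\langle b^{\dagger j}b^j\rangle\leq2g_0|\langle n_ab^{\dagger(j-1)}b^j\rangle|$. The Cauchy-Schwarz and H\"older inequalities then yield
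\begin{equation}
\langle b^{\dagger j}b^j\rangle\leq\frac{4g_0^2}{\gamma^2}\langle n_a^2N^{j-1}\rangle\leq\frac{4g_0^2}{\gamma^2}\langle n_a^{2j}\rangle^{1/j}\langle N^j\rangle^{1-1/j}.
\end{equation}
Since $N^j$ differs from $b^{\dagger j}b^j$ by lower positive powers of $N$, induction gives $\langle N^j\rangle\to0$ for all $j\geq1$. The mechanical state thus tends to $|0\rangle$ together with its moments, and ${\rm Var}V\to g_0^2$. Adding a polynomial in $N$ to $V$ does not affect this argument.

The mechanical operators $\rho_{ml}={}_a\langle m|\rho|l\rangle_a$ have trace norm at most $\sqrt{M_mM_l}=O(\Omega^{m+l})$. For $m+l>0$, Eq.~(\ref{ME}) gives
\begin{equation}
[(m+l)k-\mathcal L_{ml}]\rho_{ml}=-i\Omega\left(\sqrt m\,\rho_{m-1,l}-\sqrt l\,\rho_{m,l-1}\right)+O(\Omega^{m+l+2}),\label{rec}
\end{equation}
where $\mathcal L_{ml}Y=-i(H_mY-YH_l)+\gamma\mathcal D[b]Y$ and $H_m=H_b+m(\Delta+V)$. The map $e^{t\mathcal L_{ml}}$ is a block of the quantum channel with $\kappa=\Omega=0$, so it contracts the trace norm. The operator on the left of Eq.~(\ref{rec}) therefore has an inverse $\mathcal R_\gamma$ of norm at most $1/[(m+l)k]$. Starting from $\rho_{00}\to|0\rangle\langle0|$, induction shows that $\rho_{ml}/\Omega^{m+l}$ converges. The limits solve Eq.~(\ref{rec}) without the remainder.

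As $\gamma\to0$, $\mathcal R_\gamma$ converges strongly to $\mathcal R_0$. Indeed, if $Y$ is an outer product of eigenvectors of $H_m$ and $H_l$, then $(\mathcal R_\gamma-\mathcal R_0)Y=\gamma\mathcal R_\gamma\mathcal D[b]\mathcal R_0Y\to0$. These $Y$ span a dense set, and the inverses are uniformly bounded.

At $\gamma=0$, substitution shows that the recursion is solved by
\begin{equation}
\rho_{ml}=\frac{(-\Omega)^{m+l}}{\sqrt{m!\,l!}}|\phi_m\rangle\langle\phi_l|,\qquad\phi_0=|0\rangle.
\end{equation}
Finally, $0\leq M_m-m!\,{\rm Tr}\rho_{mm}\leq M_{m+1}$. Hence $M_m/\Omega^{2m}\to\|\phi_m\|^2$, which is Eq.~(\ref{weak}).

\section{Evaluation of the sideband sum}\label{appB}

In both windows, $\omega_1\leq\omega_M$ and $1/2\leq|\omega_2|/\omega_M\leq1$. Since $\zeta=\xi\omega_M/\omega_2$, we have
\begin{equation}
q\leq\epsilon,\qquad\xi=q\sqrt x\leq\epsilon,\qquad\xi\leq|\zeta|\leq2\xi,\qquad|U|\leq2\epsilon^2\omega_1.\label{sizes}
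\end{equation}
Equation~(\ref{En}) then gives
\begin{equation}
E_0^2+k^2=\omega_1^2[1+O(\epsilon^2)],\qquad E_1^2+k^2=\frac{\omega_M^2}4[1+O(\epsilon^2)].\label{den}
\end{equation}
For $n\geq3$, we have $E_n\geq E_3=\omega_M/2-2\chi-U$ in window (I), and $E_n\leq E_1$ in window (II). In both cases $|E_n|\geq\omega_M/5$.

Write Eq.~(\ref{w}) as $w=w_0|0\rangle+i\sqrt x|1\rangle+h$, with $w_0=1/(1+iq)$. The remainder obeys $\|h\|\leq\xi^2$ and $\|{\rm Im}\,h\|\leq q\xi^2$, where the imaginary part refers to Fock components. Thus $\|w\|^2=(1+x)[1+O(\epsilon^2)]$, which proves Eq.~(\ref{Tclosed}).

The matrix $D(-\zeta)$ is real and orthogonal, so $h'=D(-\zeta)h$ obeys the same two bounds. Using $D(-\zeta)|1\rangle=(b^\dagger+\zeta)D(-\zeta)|0\rangle$, we find
\begin{equation}
v_n=e^{-\zeta^2/2}\frac{(-\zeta)^{n-1}}{\sqrt{n!}}\left[-\zeta w_0+i\sqrt x\,(n-\zeta^2)\right]+h'_n.
\end{equation}
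With Eq.~(\ref{sizes}), the first three components are
\begin{subequations}
\begin{align}
{\rm Re}\,v_0&=1+O(\epsilon^2),&{\rm Im}\,v_0&=\sqrt x\,\zeta\,[1+O(\epsilon^2)]+O(q),\\
{\rm Re}\,v_1&=O(\epsilon\sqrt x),&{\rm Im}\,v_1&=\sqrt x\,[1+O(\epsilon^2)],\\
{\rm Re}\,v_2&=O(\epsilon\sqrt x\,|\zeta|),&{\rm Im}\,v_2&=-\sqrt{2x}\,\zeta\,[1+O(\epsilon^2)],
\end{align}
\end{subequations}
and the others satisfy $\sum_{n\geq3}|v_n|^2=O(x\xi^4+\xi^4)=O(\epsilon^4x)$.

The cross term in $({\rm Im}\,v_0)^2$ is $O(q\sqrt x|\zeta|)=O(\epsilon^2)$. Up to factors $1+O(\epsilon^2)$, we therefore have
\begin{equation}
|v_0|^2=1+x\zeta^2,\qquad|v_1|^2=x,\qquad|v_2|^2=2x\zeta^2.
\end{equation}
The terms $n\geq3$ of Eq.~(\ref{sum}) add up to $O(\epsilon^4)$ times its $n=1$ term. We insert Eq.~(\ref{den}), keep $E_2$ exactly, and use $x\zeta^2=4U^2/\kappa^2$ and $\omega_1\zeta=g_0\omega_M/\omega_2$. This gives Eq.~(\ref{closed}).

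\section{Derivation of the finite-driving estimates}\label{appC}

We use the Hamiltonian~(\ref{RWA}) with dissipators $\kappa\mathcal D[c]+\gamma\mathcal D[b]$. Let
\begin{equation}
\Gamma=\kappa+\gamma,\qquad M=\max(G,\kappa,\gamma),\qquad Q=S_2+\langle b^{\dagger2}b^2\rangle.
\end{equation}
The operators $c^\dagger c-N$, $(c^\dagger c-N)^2$, and $H'$ evolve only through dissipation. Their stationarity gives, in this order,
\begin{subequations}\label{bal}
\begin{align}
\kappa S_1&=\gamma\langle N\rangle,\\
\kappa S_2+\gamma\langle b^{\dagger2}b^2\rangle&=\Gamma\langle c^\dagger cN\rangle-\kappa S_1,\\
\Gamma\langle c^\dagger cN\rangle-\kappa S_1&=-\frac{G\Gamma}\chi\,{\rm Re}\langle cb\rangle.
\end{align}
\end{subequations}

Write $\rho_{mn,m'n'}=\langle m,n|\rho|m',n'\rangle$, $p_{mn}=\rho_{mn,mn}$, and $s=\rho_{11,00}$. For $m,n\geq1$ with $(m,n)\neq(1,1)$, one has $mn\leq m(m-1)+n(n-1)$. Positivity of $\rho$ and the Cauchy-Schwarz inequality then give
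\begin{equation}
|\langle cb\rangle-s|\leq\sum_{\substack{m,n\geq1\\(m,n)\neq(1,1)}}\sqrt{mn\,p_{mn}\,p_{m-1,n-1}}\leq\sqrt Q.\label{cb}
\end{equation}
The stationary equation for $s$ is
\begin{equation}
\frac\Gamma2s=iG(p_{00}-p_{11})+\eta,\qquad\eta=2iG\rho_{22,00}+\sqrt2\,\kappa\rho_{21,10}+\sqrt2\,\gamma\rho_{12,01}.\label{s}
\end{equation}
The same two inequalities give $|\eta|\leq M(4p_{22}+2p_{21}+2p_{12})^{1/2}\leq M\sqrt Q$. Hence $\Gamma|{\rm Re}\,s|\leq2M\sqrt Q$, and Eqs.~(\ref{bal}) and~(\ref{cb}) yield
\begin{equation}
\min(\kappa,\gamma)\,Q\leq\frac G\chi(2M+\Gamma)\sqrt Q\leq\frac{4GM}\chi\sqrt Q.
\end{equation}
This proves the bound on $S_2$ in Eq.~(\ref{bright}), and it shows that $\sqrt Q=O(\chi^{-1})$.

Stationarity of $S_1$ gives $\kappa S_1=2G\,{\rm Im}\langle cb\rangle$. Moreover, $|p_{00}-p_{11}-(1-S_1-\langle N\rangle)|\leq Q$, as one checks on each Fock state. Equations~(\ref{bal}), (\ref{cb}), and~(\ref{s}) therefore imply
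\begin{equation}
\kappa S_1=\frac{4G^2}\Gamma\left(1-\frac\Gamma\gamma S_1\right)+O(\chi^{-1}).
\end{equation}
Solving for $S_1$ completes the derivation of Eq.~(\ref{bright}).

\end{document}
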